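\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\A}{\mathbb A}
\newcommand{\mf}{\mathfrak m}\newcommand{\nf}{\mathfrak n}
\newcommand{\af}{\mathfrak a}\newcommand{\bfr}{\mathfrak b}\newcommand{\cf}{\mathfrak c}
\newcommand{\me}{\widetilde\alpha}\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\lct}{lct}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\vol}{vol}
\newtheorem{Theoremx}{Theorem}\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}\newtheorem{cor}[prop]{Corollary}\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}\newtheorem{example}[prop]{Example}

\begin{document}
\title{Sharp Jacobian Bounds for Singularity Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
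\begin{abstract}
Let $f$ be a function on a smooth complex $n$-fold, singular at a point with ideal $\mf$, and let $\me(f)$ be its minimal exponent. We prove that $\me(f)\le\lct(\cf)$ whenever $f$ is integral over a sum $\cf$ of products of two proper ideals. In particular $\me(f)\le \lct(\mf J_f)$, where $J_f$ is the Jacobian ideal. This answers a question of Kim and two questions of Musta\c t\u a.

For isolated singularities we also prove sharp lower bounds by Milnor numbers. We show that $\me(f)\ge n/(1+\mu^{1/n})$ if $\me(f)\le 1/3$, and that the Demailly--Pham type inequality $\me(f)\ge\sum_j \mu^{(j-1)}/(\mu^{(j-1)}+\mu^{(j)})$ holds if $\me(f)<1/(4n)$. In both cases we classify the functions giving equality.
\end{abstract}
\maketitle

\section{Introduction}
Fix a closed point $P$ of a smooth complex variety $X$ of dimension $n$, with local ring $(R,\mf)$. We compare two measures of the singularity of a nonzero $f\in\mf^2$: a threshold, and the Jacobian ideal $J_f=(\partial_1f,\dots,\partial_nf)$.

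The threshold is the minimal exponent $\me(f)$, the negative of the largest root of the reduced local Bernstein--Sato polynomial. It recovers the log canonical threshold as $\lct(f)=\min\{1,\me(f)\}$. Its values above $1$ detect rational singularities and their higher analogs.

For an $\mf$-primary ideal $I$, sharp relations between thresholds and multiplicities are known. De Fernex, Ein and Musta\c t\u a \cite{dFEM} proved that $\lct(I)\ge n/e(I)^{1/n}$. Demailly and Pham \cite{DP} refined this, using mixed multiplicities, to
\begin{equation}\label{eq:DP}
\lct(I)\ \ge\ \frac1{e_1(I)}+\frac{e_1(I)}{e_2(I)}+\dots+\frac{e_{n-1}(I)}{e_n(I)}.
\end{equation}
Baily \cite{Bai} extended \eqref{eq:DP} to positive characteristic and classified the homogeneous ideals giving equality.

For functions, the guiding problem has been a conjecture of Teissier. If $f$ has an isolated singularity, let $\theta_j$ be the \L ojasiewicz exponent of the gradient of $f$ restricted to a general $j$-plane. Teissier predicted that
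\begin{equation}\label{eq:Teissier}
\me(f)\ \ge\ \frac1{1+\theta_1}+\dots+\frac1{1+\theta_n}.
\end{equation}
Elduque and Musta\c t\u a \cite{EM} proved the version for the lct, and Dirks and Musta\c t\u a \cite{DM} proved \eqref{eq:Teissier} in full. Kim \cite{Kim} showed that the right side also bounds $\lct(\mf J_f)$ from below, and asked whether $\me(f)\le\lct(\mf J_f)$ always holds.

Kim's inequality is immediate when $\me(f)\le1$. Beyond that range, upper bounds for $\me(f)$ are scarce: the recent account \cite{Mus26} lists only the bound by the multiplicity and its weighted version \cite{CDM}. Musta\c t\u a proves there that $f\in\mf\af$ implies $\me(f)\le\lct(\af)$. He asks whether $\me(f)\le\lct(\mf\af)$, and whether this persists for $f$ in the integral closure $\overline{\mf\af}$ \cite[Questions 1.2 and 3.6]{Mus26}. Our main result answers all three questions.

\begin{Theoremx}\label{thm:A}
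Let $\cf=\af_1\bfr_1+\dots+\af_r\bfr_r$, where $\af_i,\bfr_i\subseteq\mf$ are ideals. Every nonzero $f\in\overline\cf$ satisfies $\me(f)\le\lct(\cf)$. In particular, for every nonzero $f\in\mf^2$ and every regular system of parameters,
\[
\me(f)\ \le\ \lct(x_1\partial_1f,\dots,x_n\partial_nf)\ \le\ \lct(\mf J_f).
\]
\end{Theoremx}

The bound is attained for every $\cf$, since a general $f\in\cf$ has $\me(f)\ge\lct(\cf)$ by a result of Cluckers, Koll\'ar and Musta\c t\u a (see \cite[Remark 3.9]{Mus26}). Some hypothesis on $\cf$ is needed, as $\cf=(f)$ shows when $\me(f)>1$. Theorem~\ref{thm:A} also gives a criterion for a divisorial valuation $v$ to satisfy $\me(f)\le A(v)/v(f)$; see Corollary~\ref{cor:val}.

We turn to lower bounds. Suppose that $f$ has an isolated singularity, with Milnor number $\mu$. Musta\c t\u a observed that $\lct(\mf J_f)\ge n/(1+\mu^{1/n})$ \cite[Proposition 2.10]{Mus26}. By Theorem~\ref{thm:A}, the same bound for $\me(f)$ is a stronger statement. Combining \cite{dFEM} with the inequality $\me(f)\ge\lct(f,J_f^2)$ of Cluckers, Koll\'ar and Musta\c t\u a gives only $\me(f)\ge n/(2\mu^{1/n})$. We obtain the sharp bound in a range independent of the dimension.

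\begin{Theoremx}\label{thm:B}
Suppose that $f$ has an isolated singularity and $\me(f)\le1/3$. Then
\[
\me(f)\ \ge\ \frac{n}{1+\mu^{1/n}},
\]
with equality if and only if the projectivized tangent cone of $f$ is smooth.
\end{Theoremx}

In particular, the inequality holds for every isolated singularity with $\mu\ge(3n-1)^n$. In a smaller range we prove the counterpart of \eqref{eq:DP}, with a classification in the spirit of \cite{Bai}. Let $\mu^{(j)}$ be the Milnor number of $f$ on a general $j$-plane, with $\mu^{(0)}=1$, and set
\[
T(f):=\sum_{j=1}^n\frac{\mu^{(j-1)}}{\mu^{(j-1)}+\mu^{(j)}}.
\]

\begin{Theoremx}\label{thm:C}
Suppose that $f$ has an isolated singularity and $\me(f)<1/(4n)$. Then $\me(f)\ge T(f)$. Equality holds if and only if there are coordinates and rational weights $a_1\ge\dots\ge a_n>0$ such that:
\begin{enumerate}
\item $f=f_0+(\text{terms of weighted degree}>1)$, with $f_0$ weighted homogeneous of degree $1$;
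\item $f_0(x_1,\dots,x_j,0,\dots,0)$ has an isolated critical point in $\C^j$ for every $j$.
\end{enumerate}
\end{Theoremx}

The ratio $\mu^{(j)}/\mu^{(j-1)}$ is an average of polar quotients, of which $\theta_j$ is the largest \cite{Tei77}. So in its range Theorem~\ref{thm:C} strengthens \eqref{eq:Teissier}, replacing each maximum by a mean. Applied to a general element of $I^m$ with $m\to\infty$, it returns \eqref{eq:DP}.

The proofs run as follows.
\begin{enumerate}
\item We show that $f+\sum y_lh_l$ has minimal exponent at most $\lct(h_1,\dots,h_M)$ if $f$ is negligible along the valuations computing this threshold. Averaging over $y$ makes the relevant integral positive, so its pole cannot cancel.
\item Auxiliary variables and the Thom--Sebastiani formula reduce Theorem~\ref{thm:A} to (1).
\item For the lower bounds, take a valuation computing $\lct(f)$. If it is monomial, B\'ezout's theorem suffices. Otherwise differentiation loses some order of vanishing, and we show that the volume of the valuation gains enough to compensate. Theorem~\ref{thm:B} uses interpolation at two points, and Theorem~\ref{thm:C} uses multiplier ideals.
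\end{enumerate}

Theorem~\ref{thm:A} holds without any restriction on $\me(f)$. We expect the same of the inequalities in Theorems~\ref{thm:B} and~\ref{thm:C}, but we have not proved this. Section~\ref{sec:ext} states the conjecture and verifies it for plane curves and for Newton nondegenerate singularities.

\section{Preliminaries}
All thresholds are taken at the given point. A \emph{divisorial valuation} is a positive rational multiple of $\ord_E$, where $E$ is a prime divisor over $X$ whose center contains $P$. Its log discrepancy is $A(v)$, so that $\lct(\af)=\min_vA(v)/v(\af)$.

\subsection{Thresholds and Multiplier Ideals}
\begin{prop}\label{prop:facts}
Let $f,h\in R$ be nonzero, with $f\in\mf$, and let $H\ni P$ be a smooth hypersurface.
\begin{enumerate}
\item[(i)] If $f|_H\ne0$, then $\me(f|_H)\le\me(f)$ \cite[Theorem E]{MP}.
\item[(ii)] If $g$ is a weighted homogeneous polynomial in new variables, then $\me(f+g)=\me(f)+\me(g)$ \cite[Theorem 0.8]{Sai}.
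\item[(iii)] $\lct(\af+\mf^k)\le\lct(\af)+n/k$ for every ideal $\af\subseteq\mf$ \cite[\S9.5]{Laz}.
\item[(iv)] If $B$ is an effective $\mathbb Q$-divisor not containing $H$ and $0\le\theta<1$, then $\J(H,B|_H)\subseteq\J(X,B+\theta H)\cdot\mathcal O_H$ \cite[Theorem 9.5.1]{Laz}.
\item[(v)] If $g\in\J(h^\theta)$, then $v(g)>\theta v(h)-A(v)$ for every divisorial $v$.
\end{enumerate}
\end{prop}

The next lemma is Bernstein's classical argument, keeping track of the root $-1$.

\begin{lemma}\label{lem:Bernstein}
Let $F$ be a nonzero function vanishing at a point of a smooth variety, and let $\psi$ be a smooth test function supported close to that point. Then $\Gamma(s+1)^{-1}\int|F|^{2s}\psi$ extends holomorphically to $\operatorname{Re}s>-\me(F)$.
\end{lemma}
\begin{proof}
Let $b(s)=(s+1)\tilde b(s)$ be the local Bernstein--Sato polynomial and $Z(s)$ the integral. Applying the functional equation $k$ times and integrating by parts gives
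\[
b(s)b(s+1)\cdots b(s+k-1)\,Z(s)=\int F^k|F|^{2s}\psi_k(s),
\]
where $\psi_k$ is a test function depending polynomially on $s$. The right side is holomorphic for $\operatorname{Re}s>-k/2$. The factors $\tilde b(s+j)$ do not vanish for $\operatorname{Re}s>-\me(F)$, and $\Gamma(s+1)(s+1)\cdots(s+k)=\Gamma(s+k+1)$ has an entire reciprocal. Now take $k$ large.
\end{proof}

\subsection{Divisorial Valuations}\label{sec:val}
Let $v$ be a divisorial valuation centered at $\mf$, and put $\af_t=\{g\in R:v(g)\ge t\}$. The volume $\vol(v)=\lim n!\,t^{-n}\dim R/\af_t$ exists and is positive, and $\af_t\subseteq\mf^{\lfloor t/C\rfloor}$ for some $C$ by Izumi's inequality \cite{ELS}.

\begin{defn}
A regular system of parameters $x_1,\dots,x_n$ is \emph{adapted} to $v$ if the numbers $a_i=v(x_i)$ are nonincreasing and, for every $t>0$, the image of $\af_t$ in $\mf/\mf^2$ is spanned by the $x_i$ with $a_i\ge t$.
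\end{defn}

Adapted coordinates exist: lift a basis compatible with the filtration induced on $\mf/\mf^2$. They satisfy
\begin{equation}\label{eq:adapted}
v(g)\le a_i\quad\text{whenever the linear part of $g$ involves $x_i$.}
\end{equation}
They remain adapted after a substitution $x_i\mapsto x_i+\sum_{l<i}c_{il}x_l$. We may therefore assume that each $L_j=\{x_{j+1}=\dots=x_n=0\}$ is a general $j$-plane. We write $R_j$ for its local ring.

Suppose first that $v=\ord_E$, with $E$ a divisor on a smooth model $Y$ and $t$ a local equation of $E$. Let $\Lambda$ be the stalk of $\Omega_Y(\log E)$ at the generic point of $E$. The forms $t^{-a_i}dx_i$ lie in $\Lambda$ and span a sublattice $\Lambda'$ of full rank.

\begin{defn}
Let $D$ be the length of $\Lambda/\Lambda'$, and let $\delta$ be the least integer with $t^\delta\Lambda\subseteq\Lambda'$. Define $w_1,\dots,w_n$ by requiring that $dx_i\wedge\dots\wedge dx_n$ vanish to order $w_i+\dots+w_n$ in $\bigwedge^{n-i+1}\Lambda$. For multiples of $\ord_E$, we rescale these numbers linearly.
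\end{defn}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $A(v)=\sum w_i=\sum a_i+D$, and $\delta\le D\le n\delta$.
\item[(ii)] $a_i\le w_i\le a_i+\delta$.
\item[(iii)] $v(\partial_ig)\ge v(g)-a_i-\delta$ for all $g\in R$.
\item[(iv)] If $D=0$, then $v$ is the monomial valuation with weights $a_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $dx_1\wedge\dots\wedge dx_n$ has order $A(v)$ in $\bigwedge^n\Lambda$. The numbers $D$ and $\delta$ are the sum and the maximum of the exponents in the Smith normal form of $\Lambda'\subseteq\Lambda$. This gives (i).

For (ii), let $\bar\Lambda$ be the quotient of $\Lambda$ by the saturation of the span of $dx_{i+1},\dots,dx_n$. Then $w_i-a_i$ is the order of $t^{-a_i}dx_i$ in $\bar\Lambda$. This element belongs to a basis of a lattice between $t^\delta\bar\Lambda$ and $\bar\Lambda$, so its order lies in $[0,\delta]$.

Part (iii) follows from $dg\in t^{v(g)}\Lambda\subseteq t^{v(g)-\delta}\Lambda'$. If $D=0$, then $v$ is a log canonical place of the normal crossing pair $(X,\{x_1\cdots x_n=0\})$, which gives (iv).
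\end{proof}

\subsection{Milnor Numbers}
Let $f\in\mf^2$ have an isolated singularity. By \cite{Tei73,Tei77b}, $\mu^{(j)}$ is the least Milnor number of $f$ on a smooth $j$-dimensional germ, and the ratios $b_j=\mu^{(j)}/\mu^{(j-1)}$ satisfy $1\le b_1\le\dots\le b_n$. Note that $T(f)=\sum1/(1+b_j)$.

\begin{lemma}\label{lem:Milnor}
In the setting of \S\ref{sec:val}, suppose that $v(f)=1$ and that $\omega_i:=1-a_i-\delta>0$ for all $i$. Then for each $j$,
\[
\mu^{(j)}\ \ge\ \omega_1\cdots\omega_j\cdot\limsup_{t\to\infty}\ j!\,t^{-j}\dim R_j/\af_tR_j .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(iii), $\prod_{i\le j}(\partial_if)^{k_i}\in\af_t$ when $\sum\omega_ik_i\ge t$. Hence $R_j/\af_tR_j$ has a filtration by cyclic modules over $R_j/(\partial_1f,\dots,\partial_jf)$, one for each $k\in\mathbb N^j$ with $\sum\omega_ik_i<t$. That ring has dimension $\mu^{(j)}$. Counting the $k$ gives the result.
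\end{proof}

\begin{lemma}[Weighted B\'ezout]\label{lem:Bezout}
Suppose that $f$ has weighted order at least $1$ for rational weights $0<a_i<1$. Then $\mu\ge\prod(1/a_i-1)$, with equality if and only if the degree $1$ part of $f$ has an isolated critical point.
\end{lemma}
\begin{proof}
Substitute $x_i=z_i^{Na_i}$ in the $\partial_if$, with $N$ sufficiently divisible, and apply \cite[Corollary 12.4]{Ful}.
\end{proof}

\begin{lemma}\label{lem:major}
Let $1\le b_1\le\dots\le b_n$ and $b_i'\ge1$. If $b_1\cdots b_j\ge b_1'\cdots b_j'$ for all $j$, then $\sum1/(1+b_i)\le\sum1/(1+b_i')$, with equality only if $b=b'$.
\end{lemma}
\begin{proof}
The function $\phi(x)=1/(1+e^x)$ is decreasing and strictly convex on $[0,\infty)$. With $x_i=\log b_i$ and $x_i'=\log b_i'$, we have $\phi(x_i')-\phi(x_i)\ge-\phi'(x_i)(x_i-x_i')$, strictly unless $x_i=x_i'$. The numbers $-\phi'(x_i)$ are positive and nonincreasing, so the right sides have nonnegative sum by Abel summation.
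\end{proof}

\section{Proof of Theorem A}
\subsection{A Pole That Cannot Cancel}
The function $\sum y_lh_l$ was used by Musta\c t\u a \cite{Mus22} to express the lct of an ideal as a minimal exponent. We need to add a further term to it.

\begin{prop}\label{prop:pole}
Let $\bfr=(h_1,\dots,h_M)$ be a nonzero ideal and $f$ a nonzero function on a smooth variety $W$, both vanishing at a point $Q$. Suppose that $u(f)>u(\bfr)$ for every divisorial valuation $u$ computing $c=\lct(\bfr)$. Then $F=f+\sum y_lh_l$ satisfies $\me(F)\le c$ at $(Q,0)\in W\times\A^M$.
\end{prop}
\begin{proof}
Write $|h|^2=\sum|h_l|^2$. Let $\chi\ge0$ be a cutoff on $W$, equal to $1$ near $Q$ and with small support, on which $|h|\le1$. We claim that
\begin{equation}\label{eq:two-integrals}
\int|h|^{-2c}\chi=\infty,\qquad\int|h|^{-2c}\min\{1,|f|/|h|\}\,\chi<\infty .
\end{equation}
The first statement is the analytic description of $\lct(\bfr)$. For the second, pass to a log resolution of $f$, $\bfr$ and $\bfr+(f)$. Along a divisor with valuation $u$, the integrand times the Jacobian factor has exponent
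\[
2\big(A(u)-c\,u(\bfr)\big)-2+\max\{0,u(f)-u(\bfr)\}.
\]
By hypothesis this exceeds $-2$, which proves the claim.

Let $\phi_0\ge0$ be a nonzero radial test function on $\C^M$ with small support, and put $\phi=\phi_0*\phi_0$. Let $\rho$ be the pushforward of $\phi$ under the first coordinate. Its Fourier transform $\hat\rho$ is the restriction of $\hat\phi_0^{\,2}$ to a line. So $\hat\rho$ is a nonnegative Schwartz function with $\hat\rho(0)>0$. For $\operatorname{Re}s<0$ and $w\in\C$, define
\[
K_s(w)=\frac{4^s}{\pi\,\Gamma(-s)}\int_\C|\tau|^{-2s-2}\,\hat\rho(\tau)\,e^{i\operatorname{Re}(\bar\tau w)}\,d\tau .
\]
This is holomorphic in $s$ and bounded in $w$, locally uniformly in $s$. There is a constant $C$ such that, for $s\in[-c,-c/2]$,
\begin{equation}\label{eq:K}
K_s(0)\ge C^{-1},\qquad|K_s(w)-K_s(0)|\le C\min\{1,|w|\}.
\end{equation}

For $-1<s<0$, the formula for the Fourier transform of $|t|^{2s}$ on $\R^2$ gives $\Gamma(s+1)K_s(w)=\int_\C|w+t|^{2s}\rho(t)\,dt$. Since $\phi$ is unitarily invariant, integrating first over $y$ yields
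\begin{equation}\label{eq:zeta}
\frac1{\Gamma(s+1)}\int|F|^{2s}\chi\phi\ =\ \int|h|^{2s}\,K_s\big(f/|h|\big)\,\chi
\end{equation}
for small negative $s$. The right side is holomorphic for $-c<\operatorname{Re}s<0$. By \eqref{eq:two-integrals} and \eqref{eq:K}, it tends to $+\infty$ as $s$ decreases to $-c$. If $\me(F)>c$, the left side would continue holomorphically past $-c$ by Lemma~\ref{lem:Bernstein}, a contradiction.
\end{proof}

\subsection{Auxiliary Variables}
\begin{prop}\label{prop:small-weights}
Let $g_1,\dots,g_r\in\mf$ be nonzero, and let $0<s_j<1$ be rational. For a valuation $u$ nonnegative on $R$, put $\gamma(u)=\min_ju(g_j)/s_j$. Suppose that $f\ne0$ satisfies $u(f)\ge\gamma(u)$ for all such $u$. Then
\[
\me(f)\ \le\ c_0:=\min\{A(v):v\text{ divisorial},\ \gamma(v)=1\}.
\]
\end{prop}
\begin{proof}
The minimum exists, since $c_0=m\cdot\lct(g_1^{m/s_1},\dots,g_r^{m/s_r})$ for sufficiently divisible $m$. Fix a rational $\eta>0$ so small that $\sigma_j:=(1+\eta)s_j<1$ for all $j$. Write $\sigma_j=1-k_j/N$ with positive integers $k_j$ and $N$. Put $\kappa=\max_jk_j/\sigma_j$, and choose an integer $L>(1+\eta)c_0\kappa$. On $W=X\times\A^L$, with coordinates $z_1,\dots,z_L$ on the second factor and $\nf=(z_1,\dots,z_L)$, define
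\[
\bfr=\nf^N+\sum_jg_j\nf^{k_j}.
\]

We first determine the valuations computing $\lct(\bfr)$ at $(P,0)$. Take $v$ on $X$ with $\gamma(v)=1+\eta$ and $A(v)=(1+\eta)c_0$, and extend it to $W$ by giving each $z_i$ weight $1/N$. The extension takes the value $1$ on $\bfr$, so
\begin{equation}\label{eq:lct-b}
\lct(\bfr)\le(1+\eta)c_0+L/N.
\end{equation}
Conversely, let $u$ be divisorial on $W$ with $u(\bfr)=1$. Then $u(\nf)=1/N+\epsilon$ with $\epsilon\ge0$, and $u(g_j)\ge\sigma_j-k_j\epsilon$. Hence $\gamma(u)\ge(1+\eta)(1-\kappa\epsilon)$. A product of log canonical pairs on smooth varieties is log canonical, so
\[
A(u)\ \ge\ c_0\gamma(u)+L\,u(\nf)\ \ge\ (1+\eta)c_0+L/N+\big(L-(1+\eta)c_0\kappa\big)\epsilon .
\]
If $u$ computes $\lct(\bfr)$, then \eqref{eq:lct-b} forces $\epsilon=0$. In that case $u(f)\ge\gamma(u)\ge1+\eta>u(\bfr)$.

Thus Proposition~\ref{prop:pole} applies to $f$ and $\bfr$. Choose generators $h_l$ with $h_i=z_i^N$ for $i\le L$. Setting $y_l=0$ for $l>L$ restricts $F$ to $f+\sum_{i\le L}y_iz_i^N$. We have $N\ge2$, so $\me(yz^N)=\lct(yz^N)=1/N$. Proposition~\ref{prop:facts}(i) and (ii) now give
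\[
\me(f)+L/N\ \le\ \me(F)\ \le\ \lct(\bfr)\ \le\ (1+\eta)c_0+L/N .
\]
Letting $\eta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:facts}(iii), it suffices to treat $\cf+\mf\cdot\mf^{k-1}$ for all $k\ge2$. So we may assume that $\cf$ is $\mf$-primary. Write $\cf=(p_1q_1,\dots,p_mq_m)$ with nonzero $p_j,q_j\in\mf$. Let $v$ compute $\lct(\cf)$, normalized by $v(\cf)=1$. Since $v$ is centered at $\mf$, the number $s_j=v(p_j)/v(p_jq_j)$ lies strictly between $0$ and $1$.

Give $p_j$ the weight $s_j$ and $q_j$ the weight $1-s_j$, and let $\gamma$ be the resulting function from Proposition~\ref{prop:small-weights}. Every $u$ satisfies $u(p_jq_j)\ge s_j\gamma(u)+(1-s_j)\gamma(u)=\gamma(u)$. As $f\in\overline\cf$, we get $u(f)\ge\gamma(u)$. Also $\gamma(v)=\min_jv(p_jq_j)=1$. Therefore $\me(f)\le A(v)=\lct(\cf)$.

For the last assertion, note that $\partial_if\in\mf$. Along any arc $x(t)$ through $P$ we have $t\frac{d}{dt}f=\sum_i t\dot x_i\,\partial_if$, so $\ord_tf\ge\min_i\ord_t(x_i\partial_if)$. By the valuative criterion, $f$ is integral over $(x_1\partial_1f,\dots,x_n\partial_nf)\subseteq\mf J_f$.
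\end{proof}

The next statement extends the weighted bound of \cite[Proposition 2.1]{CDM} beyond monomial valuations.

\begin{cor}\label{cor:val}
Let $v$ be a divisorial valuation centered at $\mf$. If the graded algebra $\operatorname{gr}_vR$ is generated in degrees less than $v(f)$, then $\me(f)\le A(v)/v(f)$.
\end{cor}
\begin{proof}
Put $t=v(f)$ and $\cf=\sum_{0<s<t}\af_s\af_{t-s}$. Lift a set of homogeneous generators of degrees less than $t$. Any monomial in the lifts with value at least $t$ lies in $\cf$. Hence $f\in\cf+\af_{t'}$ for every $t'$, and $f\in\cf$ by Izumi's inequality and Krull's theorem. Now $\me(f)\le\lct(\cf)\le A(v)/t$.
\end{proof}

\section{Proof of Theorem B}
Theorems~\ref{thm:B} and~\ref{thm:C} are immediate for $n=1$, so from now on $n\ge2$.

\subsection{Interpolation Determinants}
We prove two refinements of the inequality $A(v)^n\vol(v)\ge n^n$, which follows from \cite{dFEM}. The method compares two estimates for the order of one determinant, as in the interpolation determinants of diophantine approximation.

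\begin{prop}\label{prop:volume}
In the setting of \S\ref{sec:val},
\[
\text{\rm(i)}\quad\vol(v)\ge\frac1{w_1\cdots w_n},\qquad\qquad\text{\rm(ii)}\quad n\vol(v)^{-1/n}\le A(v)-\frac\delta2 .
\]
\end{prop}

Both statements are invariant under scaling, so take $v=\ord_E$. Choose an open set $U\subseteq Y$ meeting $E$, with coordinates $t,s_2,\dots,s_n$. After shrinking $U$, we may assume the following.
\begin{itemize}
\item Each $x_i/t^{a_i}$ is regular, and each $t^{-(w_i+\dots+w_n)}dx_i\wedge\dots\wedge dx_n$ is a nowhere vanishing logarithmic form.
\item There are regular functions $\lambda_i$ without common zero such that $\sum\lambda_it^{-a_i}dx_i$ is a section of $t^\delta\Omega_Y(\log E)$. This comes from the Smith normal form.
\end{itemize}
Let $S=\C[[\hbar]]$, with fraction field $K$. A point $z=(\tau,q)$ of $\C^*\times(E\cap U)$ defines a homomorphism
\[
\varphi_z:\mathcal O_{Y,q}\to S[[y_1,\dots,y_n]],\qquad t\mapsto\hbar(\tau+y_1),\quad s_j\mapsto s_j(q)+y_j .
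\]
It sends $g\in R$ into $\hbar^{v(g)}S[[y]]$, and it carries $dt/t,ds_2,\dots,ds_n$ to a basis of the differentials of $S[[y]]$ over $S$. We extend it linearly to $R\otimes_\C K$, and write $g(z)$ for the constant term of $\varphi_z(g)$.

\begin{lemma}\label{lem:det}
Let $\Phi:R\otimes_\C S\to S^m$ be $S$-linear, with $\Phi(g)\in\hbar^{v(g)}S^m$ for $g\in R$. Then for any $g_1,\dots,g_m\in R\otimes_\C S$,
\[
\ord_\hbar\det\big(\Phi(g_1),\dots,\Phi(g_m)\big)\ \ge\ (1+o(1))\,\frac{n}{n+1}\,m\left(\frac{n!\,m}{\vol(v)}\right)^{1/n},
\]
where $o(1)$ depends only on $v$ and $m$, and tends to $0$ as $m\to\infty$.
\end{lemma}
\begin{proof}
Define $v_1\le v_2\le\cdots$ by $\#\{i:v_i<t\}=\dim R/\af_t$, so that $v_i\sim(n!\,i/\vol(v))^{1/n}$. The $g_i$ lie in $V\otimes S$ for a finite-dimensional $V\subseteq R$. Expand the determinant in a basis of $V$ compatible with the filtration by the $\af_t$. Each term involves $m$ distinct basis elements, so it has order at least $v_1+\dots+v_m$.
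\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:volume}(i)]
Fix $z$ and put $X_i=\varphi_z(x_i)-x_i(z)$. We can change the coordinates $y$ over $S$ so that
\[
X_i=\hbar^{w_i}y_i+(\text{a series in }y_{i+1},\dots,y_n)\quad\text{for all }i.
\]
Indeed, suppose this holds for all indices above $i$. The form $dX_i\wedge\dots\wedge dX_n$ is $\hbar^{w_i+\dots+w_n}$ times a nonvanishing form. So the derivatives $\partial X_i/\partial y_l$ with $l\le i$ are divisible by $\hbar^{w_i}$, and one of the quotients is a unit. After renumbering $y_1,\dots,y_i$, we may take $\hbar^{-w_i}(X_i-X_i|_{y_1=\dots=y_i=0})$ as the new $y_i$.

Consider the exponents $u\in\mathbb N^n$ with $w\cdot u\le N$. There are $m\sim N^n/(n!\prod w_i)$ of them. Let $\Phi$ record the coefficients of the corresponding monomials $y^u$, and apply Lemma~\ref{lem:det} to the elements $\prod(x_i-x_i(z))^{u_i}$. The matrix is triangular for the lexicographic order, with diagonal entries $\hbar^{w\cdot u}$. Its determinant therefore has order $\sum w\cdot u\sim\frac n{n+1}mN$, and (i) follows.
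\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:volume}(ii)]
Put $\xi_i=\hbar^{-a_i}x_i$, and let $\mathcal A$ be the $S$-span of $1,\xi_1,\dots,\xi_n$. Modulo $\hbar$ we have $\xi_i(z)\equiv\tau^{a_i}(x_i/t^{a_i})(q)$. By \eqref{eq:adapted}, these $n$ functions of $z$, together with the constant $1$, are linearly independent. Define
\[
p_z=\sum_i\lambda_i(z)\,\tau^{-a_i}\big(\xi_i-\xi_i(z)\big)\in\mathcal A .
\]
Then $p_z(z)=0$, and the linear part of $\varphi_z(p_z)$ is divisible by $\hbar^\delta$. By linear independence, $p_z(z')$ modulo $\hbar$ is a nonzero regular function of $(z,z')$. Choose $z,z'$ general, so that both $p_z(z')$ and $p_{z'}(z)$ are units.

Write $p=p_z$ and $p'=p_{z'}$. Let $r_2,\dots,r_n$ be a basis of the elements of $\mathcal A$ vanishing at both points. Then $p,p',r_2,\dots,r_n$ is a basis of $\mathcal A$. So the $m=\binom{N+n}{n}$ products
\[
p^i\,p'^j\,r^u,\qquad i+j+|u|=N,
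\]
span the same $S$-module as the monomials in $\xi$ of degree at most $N$.

\emph{Jets at $z$.} After a linear change of $y$ over $S$, the linear part of $\varphi_z(p)$ is $\hbar^ey_1$ with $e\ge\delta$. Let $B$ be the matrix of coefficients of $y_2,\dots,y_n$ in $\varphi_z(r_2),\dots,\varphi_z(r_n)$. The Jacobian determinant of $(p,r)$ has the same order as that of $\xi$, namely $D$. Thus $\ord_\hbar\det B=D-e$.

Give $y_1$ weight $2$ and the other variables weight $1$, and let $\Phi_z$ record the coefficients of the monomials of weight at most $N$. The series $\varphi_z(p^ip'^jr^u)$ has weighted order at least $2i+|u|=N+i-j$. So $\Phi_z$ kills it when $i>j$. When $i\le j$, it equals a unit of $S$ times $(\hbar^ey_1)^i(By'')^u$, where $y''=(y_2,\dots,y_n)$, plus terms of higher weight and terms of the same weight with smaller $y_1$-degree. On the products with $i\le j$, the matrix of $\Phi_z$ is therefore square and block triangular. Its determinant has order
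\[
\sum_{i\le j}\Big(e\,i+(D-e)\frac{|u|}{n-1}\Big).
\]
Asymptotically there are $m/2$ terms. Over them, each $u_l$ has mean $N/(n+1)$, while $i=\min\{i,j\}$ has mean $N/(2(n+1))$. So the order is asymptotic to
\[
\frac m2\cdot\frac N{n+1}\Big(D-\frac e2\Big)\ \le\ \frac m2\cdot\frac N{n+1}\Big(D-\frac\delta2\Big).
\]

\emph{Jets at $z'$.} Define $\Phi_{z'}$ in the same way, using $p'$ and the monomials of weight at most $N-1$. It kills the products with $i\le j$, and the same estimate holds on those with $i>j$.

Thus $\Phi=\Phi_z\oplus\Phi_{z'}$ is block diagonal on the products. Passing from the monomials $\xi^u$ to the monomials $x^u$ adds $\frac{mN}{n+1}\sum a_i$ to the order of the determinant. Since $\sum a_i+D=A(v)$, Lemma~\ref{lem:det} gives
\[
\frac{n}{n+1}\,mN\vol(v)^{-1/n}\ \le\ \frac{mN}{n+1}\Big(A(v)-\frac\delta2\Big)+o(mN).\qedhere
\]
\end{proof}

\begin{example}\label{ex:quadric}
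The constant $1/2$ is optimal. Let $n\ge3$, let $q$ be a nondegenerate quadratic form, and let $v$ be the quasi-monomial valuation on the blowup of the origin with $v(x_i)=1$ and $v(q)=2+\epsilon$. Then $\delta=\epsilon$, $A(v)=n+\epsilon$ and $\vol(v)=2/(2+\epsilon)$. Hence $n\vol(v)^{-1/n}=A(v)-\delta/2+O(\delta^2)$.
\end{example}

\subsection{Comparing the Gain with the Loss}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $v$ compute $\lct(f)=\me(f)$, with $v(f)=1$, and write $A=A(v)\le1/3$. The hypersurface is smooth away from $P$ and $A<1$, so $v$ is centered at $\mf$. Put $\bar w=A/n$ and $G=\log(\bar w^n\vol(v))$. Proposition~\ref{prop:volume} says that
\begin{equation}\label{eq:gain}
G\ \ge\ \sum_i\log\frac{\bar w}{w_i}\ \ge\ 0,\qquad G\ \ge\ -n\log\Big(1-\frac\delta{2A}\Big).
\end{equation}

Write $\omega_i=1-a_i-\delta=1-w_i-t_i$. By Lemma~\ref{lem:basic}, we have $0\le t_i\le\delta<A$ and $\sum t_i=n\delta-D\le(n-1)\delta$. Also $1-w_i\ge1-A\ge2A$. Concavity of the logarithm gives
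\begin{equation}\label{eq:loss1}
\sum_i\log\frac{\omega_i}{1-w_i}\ \ge\ \sum_i\log\Big(1-\frac{t_i}{2A}\Big)\ \ge\ (n-1)\log\Big(1-\frac\delta{2A}\Big)\ \ge\ -\frac{n-1}n\,G .
\end{equation}

Next put $\kappa=\bar w/(1-\bar w)$ and $\psi(w)=\log(1-w)-\kappa\log w$. We compute
\[
\psi'(w)-\psi'(\bar w)=\frac{w-\bar w}{1-\bar w}\Big(\frac1w-\frac1{1-w}\Big).
\]
So on $(0,1/2]$ the graph of $\psi$ lies above its tangent line at $\bar w$. Hence $\sum\psi(w_i)\ge n\psi(\bar w)$, and by \eqref{eq:gain},
\begin{equation}\label{eq:loss2}
\sum_i\log\frac{1-w_i}{1-\bar w}\ \ge\ -\kappa G .
\end{equation}

Lemma~\ref{lem:Milnor} gives $\mu\ge\vol(v)\prod\omega_i$. Together with \eqref{eq:loss1} and \eqref{eq:loss2}, this yields
\[
\log\mu\ \ge\ n\log\Big(\frac nA-1\Big)+\Big(\frac1n-\kappa\Big)G .
\]
As $\kappa\le1/(3n-1)<1/n$, the inequality of the theorem follows.

If equality holds, then $G=0$. By \eqref{eq:gain}, $\delta=0$ and every $w_i$ equals $\bar w$. Lemma~\ref{lem:basic} then gives $v=\bar w\ord_\mf$. So $f$ has multiplicity $d=1/\bar w$ and $\mu=(d-1)^n$, and the projectivized tangent cone is smooth by Lemma~\ref{lem:Bezout}. Conversely, if that cone is smooth of degree $d$, then $\mu=(d-1)^n$ and $\me(f)=n/d$.
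\end{proof}

\section{Proof of Theorem C}
We keep the notation of \S\ref{sec:val}. As in \cite{dFEM,DP,Bai}, we use initial terms for the reverse lexicographic order and supporting hyperplanes of the resulting convex set. The additional point is to use two supporting hyperplanes at once.

\subsection{Supporting Hyperplanes}
For nonzero $h\in R$, define $\nu(h)\in\mathbb N^n$ as follows. Write $h=x_n^{u_n}h'$ with $h'|_{L_{n-1}}\ne0$, and set $\nu(h)=(\nu(h'|_{L_{n-1}}),u_n)$. Then $\nu$ is additive on products. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\R^n$, and put $\mathbf 1=\sum\mathbf e_i$.

\begin{lemma}\label{lem:lift}
For rational $\theta>0$, the multiplier ideal $\J(h^\theta)$ contains an element $g$ with $\nu(g)=\lfloor\theta\nu(h)\rfloor$.
\end{lemma}
\begin{proof}
We have $\J(h^\theta)=x_n^{\lfloor\theta u_n\rfloor}\J(x_n^{\{\theta u_n\}}h'^\theta)$. By Proposition~\ref{prop:facts}(iv), every element of $\J((h'|_{L_{n-1}})^\theta)$ lifts to the second factor. The lemma follows by induction on $n$.
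\end{proof}

\begin{lemma}\label{lem:support}
For each $\mathbf b\in\{0,\mathbf e_1,\dots,\mathbf e_n\}$ there is $\ell\in\R^n$ with $\ell_i\ge a_i$ for all $i$, such that
\[
v(h)\le\ell\cdot\nu(h)\quad\text{for all }h\ne0,\qquad\ell\cdot(\mathbf 1+\mathbf b)\le A(v)+a\cdot\mathbf b .
\]
\end{lemma}
\begin{proof}
The set $\Pi=\{\nu(h)/v(h):0\ne h\in\mf\}$ is closed under rational convex combinations, so its closure is convex. We claim that it misses the open set
\[
\Omega=\Big\{u\in\R^n:\ u<\frac{\mathbf 1+\mathbf b}{A(v)+a\cdot\mathbf b}\text{ in every coordinate}\Big\}.
\]
Suppose that $\nu(h)/v(h)\in\Omega$, and put $\theta=(A(v)+a\cdot\mathbf b)/v(h)$. Then $\lfloor\theta\nu(h)\rfloor\le\mathbf b$. By Lemma~\ref{lem:lift}, after multiplying by a variable if necessary, there is $g\in\J(h^\theta)$ with $\nu(g)=\mathbf b$. Proposition~\ref{prop:facts}(v) gives $v(g)>a\cdot\mathbf b$.

If $\mathbf b=0$, then $g$ is a unit, a contradiction. If $\mathbf b=\mathbf e_i$, then the linear part of $g$ involves $x_i$, contradicting \eqref{eq:adapted}. This proves the claim.

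A separating linear form has nonnegative coefficients, by the shape of $\Omega$. We may therefore scale it to be at least $1$ on $\Pi$ and at most $1$ on $\Omega$. Taking $h=x_i$ shows that $\ell_i\ge a_i$.
\end{proof}

The next proposition is a quantitative version of \eqref{eq:DP} for valuations. It is motivated by the valuation-theoretic conjecture in the last section of \cite{Bai}.

\begin{prop}\label{prop:stable}
There are numbers $\beta_i\ge a_i$ with $\sum\beta_i\le A(v)-D/(4n)$ such that, for all $j$,
\[
\liminf_{t\to\infty}\ j!\,t^{-j}\dim R_j/\af_tR_j\ \ge\ \frac1{\beta_1\cdots\beta_j}.
\]
\end{prop}
\begin{proof}
Let $\ell$ be given by Lemma~\ref{lem:support} for $\mathbf b=0$, and put $\epsilon=A(v)-\sum\ell_i\ge0$. Choose $k$ maximizing $d:=\ell_k-a_k$, so that $\epsilon+nd\ge D$. Let $\ell'$ be given by the lemma for $\mathbf b=\mathbf e_k$, and put $d'=\ell'_k-a_k\ge0$. Then $\sum\ell_i'\le A(v)-d'$.

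Set $\bar\ell=(\ell+\ell')/2$ and $\eta=(\ell-\ell')/2$. Define $\beta_i=\bar\ell_i$ for $i\ne k$ and $\beta_k=\bar\ell_k-|\eta_k|/2$. Then $\beta_i\ge\min\{\ell_i,\ell_i'\}\ge a_i$, and
\[
A(v)-\sum\beta_i\ \ge\ \frac\epsilon2+\frac{d'}2+\frac{|d-d'|}4\ \ge\ \frac\epsilon2+\frac d4\ \ge\ \frac D{4n}.
\]

Let $M(u)=\min\{\ell\cdot u,\ell'\cdot u\}=\bar\ell\cdot u-|\eta\cdot u|$. The monomials $x^u$ with $u\in\mathbb N^j$ and $M(u)<t$ are linearly independent in $R_j/\af_tR_j$. Indeed, if a nonzero combination of them were the restriction of some $h\in\af_t$, then $\nu(h)$ would be one of these exponents, contradicting $v(h)\le M(\nu(h))$. So the lower limit is at least
\[
j!\,\vol\{u\in\R^j_{\ge0}:M(u)<1\}=\int_{\R^j_{\ge0}}e^{-M(u)}\,du=\frac{\mathbb E\,e^{|\eta\cdot u|}}{\bar\ell_1\cdots\bar\ell_j},
\]
where the $u_i$ are independent exponential random variables with means $1/\bar\ell_i$. This proves the claim for $j<k$.

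Suppose that $j\ge k$, and put $x=|\eta_k|/\bar\ell_k\in[0,1]$. An exponential variable $\mathcal E$ of mean $1$ satisfies $\mathbb E|\mathcal E-c|\ge\log2$ for every constant $c$, the minimum being attained at the median. Conditioning on the variables other than $u_k$ gives $\mathbb E|\eta\cdot u|\ge x\log2$. By Jensen's inequality,
\[
\mathbb E\,e^{|\eta\cdot u|}\ \ge\ 2^x\ \ge\ \frac1{1-x/2}\ =\ \frac{\bar\ell_k}{\beta_k}.\qedhere
\]
\end{proof}

\subsection{The Inequality and Its Equality Case}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $v$ compute $\lct(f)=\me(f)$, with $v(f)=1$ and $A=A(v)<1/(4n)$. As before, $v$ is centered at $\mf$. Take $\beta$ from Proposition~\ref{prop:stable} and put $\beta_i'=\beta_i/(1-D)$. Then
\begin{equation}\label{eq:sum}
\sum\beta_i'\ \le\ \frac{A-D/(4n)}{1-D}\ \le\ A,
\end{equation}
and the last inequality is strict if $D>0$. We have $\omega_i\ge1-\beta_i-D$, so Lemma~\ref{lem:Milnor} gives
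\[
b_1\cdots b_j=\mu^{(j)}\ \ge\ \prod_{i\le j}\frac{1-\beta_i-D}{\beta_i}=\prod_{i\le j}\Big(\frac1{\beta_i'}-1\Big).
\]
Each factor on the right is at least $1$. By Lemma~\ref{lem:major}, $T(f)\le\sum\beta_i'\le A$.

Suppose that $T(f)=A$. By \eqref{eq:sum} we have $D=0$, so $v$ is monomial with weights $a_i$, and $\beta_i'=a_i$. Lemma~\ref{lem:major} gives $b_i=1/a_i-1$. Hence $f|_{L_j}$ has Milnor number $\prod_{i\le j}(1/a_i-1)$, and Lemma~\ref{lem:Bezout} yields (1) and (2).

Conversely, assume (1) and (2). The case $j=1$ shows that $a_1\le1/2$. Restricting $f$ to the coordinate $j$-plane gives $\mu^{(j)}\le\prod_{i\le j}(1/a_i-1)$. Lemma~\ref{lem:major}, with the two sequences exchanged, gives $\sum a_i\le T(f)$. Since $\me(f)=\lct(f)\le\sum a_i$, equality holds.
\end{proof}

\section{Extensions of Theorems B and C}\label{sec:ext}
\begin{conj}\label{conj}
Every isolated hypersurface singularity satisfies $\me(f)\ge T(f)$.
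\end{conj}

By convexity, $T(f)\ge n/(1+\mu^{1/n})$, so the conjecture would remove the restriction on the inequality in Theorem~\ref{thm:B} as well. Example~\ref{ex:quadric} suggests that a new idea is needed beyond the threshold $1/2$. The next result gives evidence with no restriction on the size of $\me(f)$.

\begin{prop}\label{prop:monomial}
Suppose that $f\in\mf^2$ has an isolated singularity, and has weighted order at least $1$ for positive rational weights $w_i$ in some formal coordinates. Then $T(f)\le\sum w_i$.
\end{prop}
\begin{proof}
Order the weights so that $w_1\ge\dots\ge w_n$. For rational $0<s\le1/2$, put $w_i^s=\min\{\max\{w_i,s\},1-s\}$. Every monomial of $f$ has degree at least $2$, so it still has weight at least $1$ for $w^s$. Taking $s$ small, we may thus assume that all $w_i<1$.

The substitutions $x_i\mapsto x_i+\sum_{l<i}c_{il}x_l$ preserve all these weighted orders. Lemma~\ref{lem:Bezout} therefore gives $\mu^{(j)}\ge\prod_{i\le j}(1/w_i^s-1)$.

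For $r\ge0$, let $c_r(x)=\min\{\max\{x,-r\},r\}$. Put $p_i=\log b_i\ge0$ and $q_i=\log(1/w_i-1)$. With $r=\log(1/s-1)$, the last inequality reads $\sum_{i\le j}p_i\ge\sum_{i\le j}c_r(q_i)$. By continuity it holds for all $r\ge0$. Taking $j=\#\{i:p_i\le r\}$ gives
\[
\sum_ic_r(p_i)=\sum_{i\le j}p_i+(n-j)r\ \ge\ \sum_ic_r(q_i).
\]
The function $\zeta(x)=\frac12-\frac1{1+e^x}$ is odd and concave on $[0,\infty)$, and $\zeta'(x)\to0$ as $x\to\infty$. So $\zeta(x)=-\int_0^\infty c_r(x)\zeta''(r)\,dr$ is a positive combination of the $c_r$. We conclude that $\sum\zeta(p_i)\ge\sum\zeta(q_i)$, which is the assertion.
\end{proof}

\begin{cor}
Conjecture~\ref{conj} holds for plane curves, and for convenient Newton nondegenerate singularities in every dimension.
\end{cor}
\begin{proof}
In both cases $\me(f)$ is at least the infimum of $\sum w_i$ over the coordinates and weights allowed in Proposition~\ref{prop:monomial}. For curves this is Varchenko's theorem \cite[Theorem 6.40]{KSC}. For nondegenerate singularities it follows from the Newton polyhedron formula for $\me(f)$ due to Varchenko, Ehlers--Lo and Saito; see \cite[Example 3.10]{Mus26}.
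\end{proof}

\begin{thebibliography}{dFEM04}
\bibitem[Bai26]{Bai} B. Baily, \emph{Homogeneous ideals with minimal singularity thresholds}, arXiv:2603.08698.
\bibitem[CDM24]{CDM} Q. Chen, B. Dirks and M. Musta\c t\u a, \emph{The minimal exponent of cones over smooth complete intersection projective varieties}, arXiv:2404.18289.
\bibitem[dFEM04]{dFEM} T. de Fernex, L. Ein and M. Musta\c t\u a, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. 13 (2004).
\bibitem[DP14]{DP} J.-P. Demailly and H. H. Pham, \emph{A sharp lower bound for the log canonical threshold}, Acta Math. 212 (2014).
\bibitem[DM20]{DM} B. Dirks and M. Musta\c t\u a, \emph{Minimal exponents of hyperplane sections: a conjecture of Teissier}, arXiv:2008.10345.
\bibitem[ELS03]{ELS} L. Ein, R. Lazarsfeld and K. E. Smith, \emph{Uniform approximation of Abhyankar valuation ideals in smooth function fields}, Amer. J. Math. 125 (2003).
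\bibitem[EM20]{EM} E. Elduque and M. Musta\c t\u a, \emph{On a conjecture of Teissier: the case of log canonical thresholds}, arXiv:2005.03803.
\bibitem[Ful98]{Ful} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem[Kim21]{Kim} D. Kim, \emph{On a question of Teissier}, Collect. Math. (2021).
\bibitem[KSC04]{KSC} J. Koll\'ar, K. E. Smith and A. Corti, \emph{Rational and Nearly Rational Varieties}, Cambridge Univ. Press, 2004.
\bibitem[Laz04]{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.
\bibitem[Mus22]{Mus22} M. Musta\c t\u a, \emph{Bernstein--Sato polynomials for general ideals vs.\ principal ideals}, Proc. Amer. Math. Soc. 150 (2022).
\bibitem[Mus26]{Mus26} M. Musta\c t\u a, \emph{On some invariants of hypersurface singularities}, arXiv:2603.15579.
\bibitem[MP20]{MP} M. Musta\c t\u a and M. Popa, \emph{Hodge ideals for $\mathbb Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma 8 (2020).
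\bibitem[Sai94]{Sai} M. Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France 122 (1994).
\bibitem[Tei73]{Tei73} B. Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque 7--8 (1973).
\bibitem[Tei77a]{Tei77} B. Teissier, \emph{Vari\'et\'es polaires I}, Invent. Math. 40 (1977).
\bibitem[Tei77b]{Tei77b} B. Teissier, \emph{Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es}, appendix to a paper of D. Eisenbud and H. Levine, Ann. of Math. 106 (1977).
\end{thebibliography}
\end{document}
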